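\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pro}[thm]{Problem}
\newcommand{\AT}{\mathrm{AT4}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oG}{\overline{\Gamma}}

\begin{document}
\title{A Sharper Bound for the AT4 Family\\ and Its Extremal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an antipodal tight graph $\AT(p,q,r)$. Xia, Lee and Koolen proved that $(r-1)p\le q^3-rq$. We prove that $((r-3)q+2)p\le q^3-rq$. For $r\ge4$ this lowers the bound on $p$ from cubic to quadratic in $q$. We also find all graphs that attain either bound: they are the halved $8$-cube, the Conway--Smith graph, $3.O_7(3)$, $3.Fi_{24}^-$ and the Meixner $4$-cover. In particular, there is no $\AT(q^3-2q,q,2)$ with $q\ge3$, the graph $3.Fi_{24}^-$ is determined by its intersection array, and a classification problem of Xia, Lee and Koolen is solved.

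\bigskip\noindent
{\bf Keywords:} Distance-regular graph, Antipodal tight graph, $\mu$-graph, $3$-transposition group

\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 05E30
\end{abstract}

\section{Introduction}

Consider a distance-regular graph $\Gamma$ of diameter $D\ge3$ with eigenvalues $k=\theta_0>\dots>\theta_D$. The fundamental bound of Juri\v{s}i\'c, Koolen and Terwilliger \cite{jkt} reads
\[
\Bigl(\theta_1+\frac{k}{a_1+1}\Bigr)\Bigl(\theta_D+\frac{k}{a_1+1}\Bigr)\ge-\frac{ka_1b_1}{(a_1+1)^2},
\]
and the nonbipartite graphs attaining it are called \emph{tight}. Their local graphs are strongly regular. An $\AT(p,q,r)$ is a tight antipodal $r$-cover of diameter four whose local graphs have nontrivial eigenvalues $p>-q$.

The basic restrictions on $p,q,r$ are due to Juri\v{s}i\'c and Koolen \cite{jk2002,jk2007}, who also classified the graphs with $r=q$ \cite{jk2011}. Xia, Lee and Koolen \cite{xlk} added the condition $r\le(p+q^3)/(p+q)$, that is,
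\begin{equation}\label{old}
(r-1)\,p\le q^3-rq .
\end{equation}
For $r=2$ they excluded equality when $q\equiv3\pmod 4$. For $r=3$ they showed that equality forces $q\in\{2,3,7,9,12,17,27,57\}$, and they asked for a classification of these graphs. Later work includes a valency bound for tight graphs of arbitrary diameter \cite{local} and an enumeration of the AT4 intersection arrays with $q\le4$ \cite{pad}. We know of no earlier improvement of \eqref{old}.

Here we prove that
\begin{equation}\label{new}
\bigl((r-3)q+2\bigr)\,p\le q^3-rq .
\end{equation}
The coefficient of $p$ in \eqref{new} exceeds that in \eqref{old} by $(r-3)(q-1)$, so for $r\ge4$ we gain a factor of order $q$. For $r=2,3$ we show that \eqref{old} is strict, except for four known graphs. Theorem~\ref{main} collects these results.

Section~\ref{sec:pre} lists the facts that we quote. In Section~\ref{sec:new} we obtain \eqref{new} by counting induced subgraphs $K_{1,1,2}$ of a local graph in two ways; see Theorem~\ref{thm:new}. In Section~\ref{sec:2} we rule out $\AT(q^3-2q,q,2)$ for all $q\ge3$; see Theorem~\ref{thm:2}. In Section~\ref{sec:3} we solve the problem of \cite{xlk} by constructing a $3$-transposition group from the graph; see Theorem~\ref{thm:3}. Section~\ref{sec:eq} completes the list of extremal graphs and poses a question.

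\section{Preliminaries}\label{sec:pre}

Our terminology is that of \cite{BCN}. We write $\Gamma(x_1,\dots,x_j)$ for the subgraph induced on the common neighbors of $x_1,\dots,x_j$. Thus $\Gamma(x)$ is a local graph, and $\Gamma(x,y)$ is a $\mu$-graph when $\partial(x,y)=2$. From now on $\Gamma$ is an $\AT(p,q,r)$ of valency $k$, and
\[
s=p+q,\qquad \theta=pq+p+q,\qquad \kappa=2p-q,\qquad d=q^2+\frac{pq(q^2-1)}{p+q}.
\]
For a graph $\Lambda$ with adjacency matrix $A_\Lambda$ we put $G_\Lambda=qI+A_\Lambda$. The antipodal quotient of $\Gamma$ is denoted by $\oG$, and the antipodal classes of $x,y,\dots$ by $X,Y,\dots$.

\begin{lem}[cf. \cite{jk2002}, {\cite[Section 2]{xlk}}]\label{basic}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item The numbers $p\ge1$, $q\ge2$, $r\ge2$ are integers with $r\mid s$ and $s\mid q^2(q^2-1)$. Moreover $k=q\theta$, $a_1=p(q+1)$, $b_1=(q^2-1)(p+1)$ and $c_2=qs/r$.
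\item Each local graph is strongly regular with parameters $(k,a_1,\kappa,p)$. Its nontrivial eigenvalues are $p$, with multiplicity $d-1$, and $-q$. Each $\mu$-graph is $p$-regular.
\item If $y\sim z$ and $\partial(x,y)=\partial(x,z)=2$, then $\Gamma(x,y,z)$ has $s/r>0$ vertices.
\item The graph $\oG$ is strongly regular with parameters $(N,k,a_1,qs)$, where $N=d(\theta+q)/q$. Its nontrivial eigenvalues are $p$ and $-q^2$.
\end{enumerate}
\end{lem}

By (ii), the nonzero eigenvalues of $G_{\Gamma(x)}$ are $\theta$, on the all-ones vector, and $s$, with multiplicity $d-1$. In particular $G_\Lambda$ is positive semidefinite for each induced subgraph $\Lambda$ of a local graph.

Adjacent antipodal classes are joined by a perfect matching, and two vertices are at distance $2$ exactly when their classes are distinct and nonadjacent. Triangles of $\oG$ lift to triangles of $\Gamma$, since a walk of length three cannot join distinct vertices of one class. Hence the projection $\Gamma(x)\to\oG(X)$ is an isomorphism.

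\begin{lem}[{\cite[Sections 3 and 5]{xlk}}]\label{xlk}
Inequality \eqref{old} holds. If it is an equality, then each $\mu$-graph is strongly regular, and adjacent vertices of it have $(q-1)(q-2)+2(p-1)/(q+1)$ common neighbors in it. If in addition $r=3$, then $q+3$ divides $60$.
\end{lem}

\begin{lem}[cf. \cite{jk2011}, {\cite[Table 1]{xlk}}]\label{known}
The halved $8$-cube is the only $\AT(4,2,2)$, and the Meixner $4$-cover is the only $\AT(8,4,4)$. The Conway--Smith graph, $3.O_7(3)$ and $3.Fi_{24}^-$ are AT4 graphs with parameters $(1,2,3)$, $(9,3,3)$ and $(351,9,3)$, respectively.
\end{lem}

A conjugacy class of involutions is a class of \emph{$3$-transpositions} if the product of any two of its members has order at most $3$. We need Fischer's theorem, together with the order $n$ and valency $h$ of the commuting graph on the class.

\begin{lem}[\cite{fischer}; cf. {\cite[Sections 5 and 6]{hs}}]\label{fischer}
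Let a finite group with no nontrivial solvable normal subgroup be generated by a class of $3$-transpositions. Then the commuting graph on this class is isomorphic to that on the $3$-transpositions of one of the following groups:
\begin{enumerate}[\normalfont(i)]
\item $\mathrm{Sym}(m)$, where $n=\binom m2$ and $h=\binom{m-2}2$;
\item $O^{\pm}_{2m}(2)$, where $h+1$ is a power of $2$;
\item $Sp_{2m}(2)$ or $SU_m(2)$, where $n-h-1$ is a power of $2$;
\item ${}^+\Omega^\epsilon_m(3)$ with $m\ge6$ and $\epsilon=\pm1$, where $n=(3^{m-1}-\epsilon3^{\lfloor(m-1)/2\rfloor})/2$;
\item $P\Omega_8^+(2){:}\mathrm{Sym}(3)$, $P\Omega_8^+(3){:}\mathrm{Sym}(3)$, $Fi_{22}$, $Fi_{23}$ or $Fi_{24}$, where $n=360$, $3240$, $3510$, $31671$ or $306936$, respectively.
\end{enumerate}
\end{lem}

\section{A stronger feasibility condition}\label{sec:new}

We start with a lower bound for the number of triangles on a vertex. Gram matrix estimates of this kind are a familiar tool for strongly regular graphs; compare the bound on $4$-cliques in \cite{bpr}.

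\begin{lem}\label{tri}
Let $\Lambda$ be an $h$-regular graph on $n$ vertices, with $h\ge1$ and $G_\Lambda$ positive semidefinite. Put $\gamma=(q+h)/n$. Then $\gamma<q$, and for each vertex $w$ the average valency of $\Lambda(w)$ is at least
\[
\frac{h\bigl(1+(q-2)\gamma\bigr)}{q-\gamma}-q .
\]
If equality holds for every $w$, then $\Lambda$ is connected, every $\Lambda(w)$ is regular, and $\eta=h(1-\gamma)/(q-\gamma)$ is an integer.
\end{lem}

\begin{proof}
Write $A=A_\Lambda$, and let $J$ be the all-ones matrix. The matrix $F=G_\Lambda-\gamma J$ vanishes on the all-ones vector and agrees with $G_\Lambda$ on its orthogonal complement, so it is positive semidefinite. Its entries are $q-\gamma$ on the diagonal and $1-\gamma$ at edges. These are not both zero, so $F\ne0$ and $\gamma<q$.

Let $e$ be the characteristic vector of $w$, let $f=Ae$, and let $a$ be the average valency of $\Lambda(w)$. Then
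\[
e^{\mathsf T}Fe=q-\gamma,\qquad e^{\mathsf T}Ff=h(1-\gamma),\qquad f^{\mathsf T}Ff=h(q+a)-\gamma h^2 .
\]
The Cauchy--Schwarz inequality gives $q+a\ge h\gamma+h(1-\gamma)^2/(q-\gamma)$, which is the stated bound. Equality means that $F(f-\eta e)=0$.

Suppose that equality holds for all $w$. Then $FA=\eta F$, so $\eta$ is a rational eigenvalue of $A$, hence an integer. The same equation puts $A^2$ in the span of $I,A,J$, so every $\Lambda(w)$ is regular. If $\Lambda$ were disconnected, we could apply the equation to an $h$-eigenvector orthogonal to the all-ones vector and get $\eta=h$. But $\eta<h$, since $q>1$.
\end{proof}

\begin{thm}\label{thm:new}
Every $\AT(p,q,r)$ satisfies
\[
\bigl((r-3)q+2\bigr)\,p\le q^3-rq .
\]
In the case of equality the following hold.
\begin{enumerate}[\normalfont(i)]
\item All $\mu$-graphs are connected, and $p(q-r)/(q^2-r)$ is an integer.
\item If $\kappa>0$, then $\Gamma(x,y,z)$ is regular of valency $3\kappa/(q+2)-q$ for each triangle $xyz$.
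\end{enumerate}
\end{thm}

\begin{proof}
Fix a vertex $x$. Let $T$ be the number of ordered quadruples $(u,v,y,z)$ of distinct vertices of $\Gamma(x)$ in which $u,v$ are nonadjacent and the other five pairs are adjacent.

There are $kb_1$ choices for $(u,v)$. The pair $(y,z)$ is then an ordered edge of $\Gamma(x,u,v)$, which is the neighborhood of $x$ in the $\mu$-graph $\Gamma(u,v)$. Lemma~\ref{tri} applies to this $\mu$-graph with $h=p$ and $\gamma=s/c_2=r/q$. It gives $r<q^2$ and
\begin{equation}\label{lower}
T\ge kb_1p\left(\frac{p(qr+q-2r)}{q^2-r}-q\right).
\end{equation}

On the other hand, there are $ka_1$ choices for $(y,z)$. The pair $(u,v)$ is then an ordered nonedge of $\Gamma(x,y,z)$, which is the neighborhood of $z$ in $\Gamma(x,y)$. If $\kappa>0$, then Lemma~\ref{tri} applies to $\Gamma(x,y)$ with $h=\kappa$ and $\gamma=2/(q+1)$. It shows that $\Gamma(x,y,z)$ has average valency at least $3\kappa/(q+2)-q$. So the number of its ordered nonedges is at most
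\[
\kappa\Bigl(\kappa-1-\frac{3\kappa}{q+2}+q\Bigr)=\frac{2\kappa(p+1)(q-1)}{q+2},
\]
and this is also true if $\kappa=0$. Since $a_1(p+1)(q-1)=b_1p$, we obtain
\begin{equation}\label{upper}
T\le kb_1p\cdot\frac{2\kappa}{q+2}.
\end{equation}

Comparing \eqref{lower} with \eqref{upper} gives
\[
p(qr+q-2r)(q+2)\le(4p+q^2)(q^2-r).
\]
Subtracting $4p(q^2-r)$ from both sides leaves $pq\bigl((r-3)q+2\bigr)\le q^2(q^2-r)$, as required. If equality holds, then \eqref{lower} and \eqref{upper} are equalities for every $x$. The last part of Lemma~\ref{tri} then gives (i) and (ii).
\end{proof}

\begin{cor}\label{cor:4}
Every $\AT(p,q,r)$ has $r<3+q^2/p$. If $r\ge4$, then $p\le q^2-2q$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:new} gives $(r-3)qp<q^3$. For $r\ge4$ it gives $(q+2)p\le q^3-4q$.
\end{proof}

\begin{ex}
Let $q\ge8$ be a multiple of $4$. The triple $(q^2,q,4)$ satisfies \eqref{old} and all the numerical conditions from \cite{jk2002,jk2007} that are listed in \cite[Section 2]{xlk}. By Corollary~\ref{cor:4}, no graph has these parameters.
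\end{ex}

\section{The graph $\AT(q^3-2q,q,2)$}\label{sec:2}

In this section we study the spectrum of $\Lambda=\Gamma(x,y)$ for an edge $xy$. The all-ones vector belongs to the largest eigenvalue $q+\kappa=2p$ of $G_\Lambda$. Call the eigenvalues on its orthogonal complement \emph{restricted}, and let $S_j$ be the sum of their $j$-th powers. The next lemma holds for all $p,q,r$.

\begin{lem}\label{edge}
The restricted eigenvalues of $G_\Lambda$ lie in $[0,s]$, and at most $d-2$ of them are nonzero. Moreover
\[
S_1=p(q-1)(q+2),\qquad S_2=p(q-1)(2p+q^2+q).
\]
If any two distinct nonadjacent vertices of $\Lambda$ have exactly $c$ common neighbors in $\Lambda$, then
\begin{equation}\label{third}
sS_2-S_3=p(p+1)(q-1)\bigl(q^2+q-2p+(q+1)c\bigr).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows by interlacing with $G_{\Gamma(x)}$. Write $G_{\Gamma(x)}$ as the Gram matrix of vectors $\hat w\in\mathbb R^d$, $w\in\Gamma(x)$. The vector $\hat x=\theta^{-1}\sum_w\hat w$ has inner product $1$ with every $\hat w$. Hence $\hat y-\hat x$ is orthogonal to $\hat w$ for all $w\in\Lambda$, and has inner product $q-1\ne0$ with $\hat y$. So $G_\Lambda$ has rank at most $d-1$, which is the second claim.

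The graph $\Lambda$ is $\kappa$-regular on $a_1$ vertices, so $S_1=a_1q-2p$ and $S_2=a_1(q^2+\kappa)-4p^2$. These are the stated values. Each vertex of $\Lambda$ has $a_1-1-\kappa=(p+1)(q-1)$ nonneighbors. Under the last hypothesis, the number of closed walks of length three at a vertex is therefore $\kappa(\kappa-1)-(p+1)(q-1)c$. Hence
\begin{align*}
S_3&=a_1\bigl(q^3+3q\kappa+\kappa(\kappa-1)-(p+1)(q-1)c\bigr)-8p^3\\
&=p(q+1)\bigl(4p^2+2p(q-1)+q(q-1)^2-(p+1)(q-1)c\bigr)-8p^3 .
\end{align*}
Subtracting this from $sS_2$ gives \eqref{third}.
\end{proof}

\begin{thm}\label{thm:2}
If $\Gamma$ is an $\AT(q^3-2q,q,2)$, then $q=2$ and $\Gamma$ is the halved $8$-cube.
\end{thm}

\begin{proof}
Here $s=q(q^2-1)$, $d=q^3+q^2-2q$ and $p+1=(q-1)(q^2+q-1)$. Let $u,v$ be distinct nonadjacent vertices of $\Lambda$. Their common neighbors in $\Lambda$ are the common neighbors of the adjacent vertices $x,y$ in the $\mu$-graph $\Gamma(u,v)$. By Lemma~\ref{xlk} there are $c=3q^2-5q$ of them.

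Let $\xi_1,\dots,\xi_{d-2}$ be the nonzero restricted eigenvalues of $G_\Lambda$, padded with zeros if necessary. Put $\nu=q(q-1)$. Substituting $p=q^3-2q$ and the value of $c$ in Lemma~\ref{edge}, we find
\begin{align*}
\textstyle\sum_i(s-\xi_i)&=s(d-2)-S_1=p(p+1),\\
\textstyle\sum_i(s-\xi_i)\xi_i&=sS_1-S_2=p(p+1)\nu,\\
\textstyle\sum_i(s-\xi_i)\xi_i^2&=sS_2-S_3=p(p+1)\nu^2 .
\end{align*}
Thus $\sum_i(s-\xi_i)(\xi_i-\nu)^2=0$. No term is negative, so each $\xi_i$ equals $s$ or $\nu$. By the first equation, the number of $i$ with $\xi_i=\nu$ is
\[
\frac{p(p+1)}{s-\nu}=\frac{(q^2-2)(q^2+q-1)}{q}.
\]
The numerator on the right is congruent to $2$ modulo $q$. Hence $q=2$, and Lemma~\ref{known} identifies $\Gamma$.
\end{proof}

\section{The graph $\AT((q^3-3q)/2,q,3)$}\label{sec:3}

Throughout this section $r=3$ and $p=(q^3-3q)/2$. Both \eqref{old} and \eqref{new} are then equalities, so Theorem~\ref{thm:new}(i),(ii) apply. We have
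\[
s=\frac{q(q^2-1)}2,\qquad \kappa=q^3-4q,\qquad d=q^3+q^2-3q,\qquad N=\frac{d(d+1)}2 .
\]
We shall represent the vertices in a commutative algebra on $\mathbb C^d$ and attach an involution to each. The model is the $783$-dimensional algebra of $3.Fi_{24}$, due to Norton and to Conway and Parker; see \cite{norton} and H\"ohn's recent account \cite{hohn}. The shape of \eqref{mult}, and the calculation with roots in Lemma~\ref{perm}, belong to that theory. There one starts from an explicit algebra, whereas we must derive everything from the intersection array.

\begin{lem}\label{deck}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item Let $X,Y$ be distinct nonadjacent classes and let $x\in X$. Then $\oG(X,Y)$ has three components, namely the projections of the graphs $\Gamma(x,y)$, $y\in Y$.
\item The graph $\Gamma$ has an automorphism $g$ that acts as a $3$-cycle on each class.
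\end{enumerate}
\end{lem}

\begin{proof}
(i) The preimage of $\oG(X,Y)$ in $\Gamma(x)$ is the union of these three $\mu$-graphs. Each is connected by Theorem~\ref{thm:new}(i). They are disjoint and no edge joins two of them, since distinct vertices of $Y$ are at distance $4$.

(ii) Fix a class $X$ and a $3$-cycle $g$ on it. Transport $g$ to each neighbor of $X$ along the matching. For any other class $Y$ and $W\in\oG(X,Y)$, let $\pi_W\colon X\to Y$ be the composite of the two matchings through $W$. By (i), for each $x\in X$ we have $\pi_W(x)=\pi_{W'}(x)$ if and only if $W,W'$ lie in the same component. So $\pi_W^{-1}\pi_{W'}$ is the identity or a $3$-cycle, and it commutes with $g$. We may therefore define $g$ on $Y$ as $\pi_Wg\pi_W^{-1}$, independently of $W$.

By construction, $g$ preserves the matchings at $X$ and those between a neighbor and a nonneighbor of $X$. An edge of $\oG$ between two neighbors of $X$ forms a triangle with $X$. By Lemma~\ref{basic}(iii), an edge between two nonneighbors forms a triangle with some neighbor of $X$. As triangles lift, $g$ preserves these matchings too.
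\end{proof}

Let $\omega=e^{2\pi i/3}$. Hermitian products are linear in the first variable.

\begin{lem}\label{rep}
The vertices of $\Gamma$ can be identified with vectors spanning $V=\mathbb C^d$ so that $gx=\omega x$, and so that $\ip xy=q,1,0$ exactly when $\partial(x,y)=0,1,2$, respectively. Moreover
\begin{equation}\label{frame}
\sum_{z\in\Gamma}|\ip vz|^2=3(\theta+q)\ip vv\qquad(v\in V).
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be the permutation matrix sending the basis vector of $y$ to that of $gy$. Then $\Pi=(I+\omega R+\omega^2R^2)/3$ is an orthogonal projection commuting with $A=A_\Gamma$. The vectors in its image sum to zero on each class, so the distance-$2$ matrix $A_2$ annihilates them. From $A^2=kI+a_1A+c_2A_2$ we get $(A-\theta I)(A+qI)\Pi=0$. Hence $K=3G_\Gamma\Pi$ is $3(\theta+q)$ times an orthogonal projection. Its trace is $3Nq$, so its rank is $Nq/(\theta+q)=d$. Take vectors in $\mathbb C^d$ with Gram matrix $K$. They satisfy \eqref{frame}, and the other claims follow from $K_{x,y}=\sum_{j=0}^2\omega^j(G_\Gamma)_{x,g^jy}$.
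\end{proof}

The neighbors of $x$ have the real Gram matrix $G_{\Gamma(x)}$, of rank $d$. So their real span $V_x$ contains an orthonormal basis of $V$. Let $\rho_x$ be complex conjugation with respect to this basis. It is an antiunitary involution with fixed space $V_x$, and $\ip u{\rho_xv}=\ip v{\rho_xu}$. Define a commutative product on $V$, conjugate-linear in each variable, by
\begin{equation}\label{prod}
u\circ v=\frac1{3s}\sum_{z\in\Gamma}\ip zu\ip zv\,z .
\end{equation}

\begin{lem}\label{alg}
For each vertex $x$ and each $v\in V$ we have $\rho_xx=x$ and
\begin{gather}
s\,\rho_xv=\sum_{w\sim x}\ip wv\,w-p\ip xv\,x,\label{rho}\\
x\circ v=\rho_xv+\ip xv\,x .\label{mult}
\end{gather}
If $\partial(x,y)=2$, then $\rho_xy=\rho_yx$ and $\ip y{\rho_xy}=0$.
\end{lem}

\begin{proof}
The vector $\sigma=\sum_{w\sim x}w$ has $\ip\sigma\sigma=q\theta^2$ and $\ip\sigma x=q\theta$. So $\sigma-\theta x$ has norm zero, and $x=\sigma/\theta\in V_x$. The operator $v\mapsto\sum_{w\sim x}\ip vw\,w$ has the same nonzero eigenvalues as $G_{\Gamma(x)}$, and it sends $x$ to $\theta x$. Since $\theta=s+pq$, it equals $v\mapsto sv+p\ip vx\,x$. Applying $\rho_x$ gives \eqref{rho}.

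The three vertices of a class contribute equal terms to \eqref{prod}. Thus $s(x\circ v)=q\ip xv\,x+\sum_{w\sim x}\ip wv\,w$, and \eqref{mult} follows. If $\partial(x,y)=2$, then \eqref{mult} gives $\rho_xy=x\circ y=\rho_yx$. Consequently $\ip y{\rho_xy}=\ip y{\rho_yx}=\ip x{\rho_yy}=0$.
\end{proof}

We use the following form of the Cauchy--Schwarz inequality twice. If real numbers have sum $\Sigma_1\ne0$ and sum of squares $\Sigma_2$, then at least $\Sigma_1^2/\Sigma_2$ of them are nonzero, and in the case of equality the nonzero ones all equal $\Sigma_2/\Sigma_1$.

\begin{lem}\label{comm}
If $x\sim y$, then $\rho_x\rho_y=\rho_y\rho_x$, and this unitary map has trace $q^2-2$.
\end{lem}

\begin{proof}
By \eqref{rho} we have $s\rho_x\rho_yv=\sum_{w\sim x}\ip v{\rho_yw}\,w-p\ip vx\,x$. The number $\ip w{\rho_yw}$ is $q$ if $w=y$ or $w\sim y$. It is $0$ for the other neighbors $w$ of $x$, by Lemma~\ref{alg}. Hence
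\[
\tr(\rho_x\rho_y)=\frac{q(1+a_1)-pq}{s}=\frac{q(pq+1)}{s}=q^2-2 .
\]
The map $\rho_x\rho_y$ fixes the vertices of $\Gamma(x,y)$, and also the nonzero vector $x-y$, which is orthogonal to them. By Lemma~\ref{edge}, these vertices span a space of dimension at least $1+S_1^2/S_2=1+(q^2-3)(q+2)/2$. So the eigenvalue $1$ of $\rho_x\rho_y$ has multiplicity
\[
f\ge2+\frac{(q^2-3)(q+2)}2=\frac{d+q^2-2}{2}.
\]
Taking real parts of the eigenvalues, we get $q^2-2\ge f-(d-f)\ge q^2-2$. Therefore all other eigenvalues equal $-1$, and $(\rho_x\rho_y)^2=I$.
\end{proof}

\begin{lem}\label{q239}
We have $q\in\{2,3,9\}$.
\end{lem}

\begin{proof}
Assume that $q\ge3$, and take a triangle $xyz$. By Lemma~\ref{comm}, the map $(I+\rho_x\rho_y+\rho_x\rho_z+\rho_y\rho_z)/4$ is the projection onto the common fixed space of $\rho_x\rho_y$ and $\rho_x\rho_z$. This space therefore has dimension
\[
\frac{d+3(q^2-2)}4=3+\frac{(q-2)(q+3)^2}{4}.
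\]
It contains the vertices of $\Omega=\Gamma(x,y,z)$, and also the independent vectors $x-y$ and $x-z$, which are orthogonal to them. By Theorem~\ref{thm:new}(ii), $\Omega$ is regular of valency $h=3q^2-7q$ on $\kappa$ vertices. So $G_\Omega$ has at most $(q-2)(q+3)^2/4$ nonzero eigenvalues on the orthogonal complement of the all-ones vector. Their sum and their sum of squares are
\begin{align*}
\Sigma_1&=\kappa q-(q+h)=q(q-1)(q-2)(q+3),\\
\Sigma_2&=\kappa(q^2+h)-(q+h)^2=4q^2(q-1)^2(q-2).
\end{align*}
Since $\Sigma_1^2/\Sigma_2=(q-2)(q+3)^2/4$, they all equal $4q(q-1)/(q+3)$. A rational eigenvalue of $G_\Omega$ is an integer, so $q+3$ divides $48$. It also divides $60$, by Lemma~\ref{xlk}. Hence $q+3$ is $6$ or $12$.
\end{proof}

It remains to prove uniqueness for these three values of $q$.

\begin{lem}\label{perm}
Each $\rho_x$ permutes the vertices of $\Gamma$.
\end{lem}

\begin{proof}
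For $w\sim x$ and $u\in V$, equation \eqref{mult} and Lemma~\ref{comm} give $\rho_x(w\circ u)=w\circ\rho_xu$. The neighbors of $x$ span $V$ and are fixed by $\rho_x$. Hence $\rho_x$ preserves the product $\circ$.

Let $y$ be a vertex, and put $v=\rho_xy$ and $\rho_v=\rho_x\rho_y\rho_x$. Then $v$ shares the following properties with the vertices: $\ip vv=q$; the map $\rho_v$ is an antiunitary involution that fixes $v$ and preserves $\circ$; and $v\circ u=\rho_vu+\ip vu\,v$ for all $u$. In particular $v\circ v=(q+1)v$.

Let $z$ be any vertex, and put $t=\ip vz$ and $m=v\circ z$. By \eqref{mult},
\[
\rho_zv=m-\bar tz,\qquad z\circ m=v+(q+2)tz .
\]
Since $\rho_z$ preserves $\circ$, we have $(m-\bar tz)\circ(m-\bar tz)=(q+1)(m-\bar tz)$. Expanding gives
\[
m\circ m-(q+1)m=2t\,v+\bigl((q+3)t^2-(q+1)\bar t\,\bigr)z .
\]
The same calculation with $v$ and $z$ interchanged gives
\[
m\circ m-(q+1)m=2\bar t\,z+\bigl((q+3)\bar t^{\,2}-(q+1)t\bigr)v .
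\]
If $v$ and $z$ are linearly independent, the coefficients of $z$ show that $t^2=\bar t$.

Suppose that $v$ is not a multiple of any vertex. Then $\ip vz^3=|\ip vz|^2$ for every vertex $z$. By \eqref{prod} and \eqref{frame},
\[
q(q+1)=\ip v{v\circ v}=\frac1{3s}\sum_{z\in\Gamma}\ip vz^3=\frac{q(\theta+q)}{s}.
\]
This is false, because $(q+1)s=\theta+q^2$. So $v=cz$ for some vertex $z$, with $|c|=1$. Now $v\circ v=(q+1)v$ gives $\bar c^{\,2}=c$. Thus $c^3=1$, and $v$ is a vertex.
\end{proof}

\begin{lem}\label{quot}
The graph $\oG$ is determined by $q$ up to isomorphism.
\end{lem}

\begin{proof}
By Lemmas~\ref{rep} and~\ref{perm}, $\rho_x$ is an automorphism of $\Gamma$. As $V_{gx}=\omega V_x$, we have $\rho_{gx}=\omega^2\rho_x$. So the induced automorphism $t_X$ of $\oG$ depends only on $X$. It fixes $X$ and its neighbors, and by Lemma~\ref{alg} it moves every other class. Since $a_1<k-1$ and $qs<k$,
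\begin{equation}\label{twins}
\text{for $X\ne Y$ there is a class $Z\ne Y$ adjacent to $X$ but not to $Y$.}
\end{equation}
Hence the $t_X$ are distinct involutions. From $\rho_xV_y=V_{\rho_xy}$ we get $t_Xt_Yt_X=t_{t_X(Y)}$.

Let $X\ne Y$. If $X\sim Y$, then $t_Xt_Y$ has order $2$ by Lemma~\ref{comm}. Otherwise $t_X(Y)=t_Y(X)$ by Lemma~\ref{alg}, so $t_Xt_Yt_X=t_Yt_Xt_Y$ and $t_Xt_Y$ has order $3$. The complement of $\oG$ is connected, as $qs<k$. So the $t_X$ form a single class of $3$-transpositions in the group $H$ that they generate, and $\oG$ is their commuting graph.

Suppose that $H$ has a nontrivial solvable normal subgroup. Then it has a nontrivial normal subgroup $Q$ of prime power order. Choose $X\ne Y$ in one orbit of $Q$, so that $t_XQ=t_YQ$, and choose $Z$ as in \eqref{twins}. The elements $t_Xt_Z$ and $t_Yt_Z$ have orders $2$ and $3$, and they have the same image in $H/Q$. So both lie in $Q$, a contradiction.

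Thus Lemma~\ref{fischer} applies. For $q=2,3,9$ we have
\[
(N,k)=(21,10),\quad(378,117),\quad(306936,31671).
\]
Neither $k+1$ nor $N-k-1$ is a power of $2$, so (ii) and (iii) do not occur. In (i), $N$ forces $m=7,28,784$, and only $m=7$ gives the right valency. In (iv), the highest power of $3$ dividing $n$ is $3^{\lfloor(m-1)/2\rfloor}\ge9$, while for our three values of $N$ it is $3,27,27$. So $m\in\{7,8\}$ and $n\in\{351,378,1080,1107\}$, which leaves only $q=3$, $m=7$, $\epsilon=-1$. In (v), only $Fi_{24}$ with $q=9$ fits. For each $q$ there is thus one possible graph.
\end{proof}

\begin{thm}\label{thm:3}
The graphs $\AT(p,q,3)$ with $(p+q^3)/(p+q)=3$ are exactly the Conway--Smith graph, $3.O_7(3)$ and $3.Fi_{24}^-$.
\end{thm}

\begin{proof}
By Lemmas~\ref{known}, \ref{q239} and~\ref{quot}, it suffices to show that two such graphs $\Gamma,\Gamma'$ with the same quotient $\oG$ are isomorphic. Label the vertices of $\Gamma$ by pairs $(X,i)$ with $i\in\mathbb Z_3$, so that $g(X,i)=(X,i+1)$. The edges then have the form $(X,i)\sim(Y,i+\varphi(X,Y))$, where $\varphi$ is antisymmetric and sums to zero around each triangle. Define $\varphi'$ for $\Gamma'$ in the same way.

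Fix $X$. After shifting labels within classes, we may assume that $\varphi$ and $\varphi'$ vanish on the edges at $X$. They then vanish on the edges of $\oG(X)$. Let $Y$ be at distance $2$ from $X$. By Lemma~\ref{deck}(i), each of $\varphi(\cdot,Y)$ and $\varphi'(\cdot,Y)$ induces a bijection from the components of $\oG(X,Y)$ to $\mathbb Z_3$. Shift the labels in $Y$ so that both vanish on the same component. Then $\varphi'(W,Y)=\epsilon_Y\varphi(W,Y)$ for all $W\in\oG(X,Y)$, with $\epsilon_Y=\pm1$.

Let $Y\sim Z$, both at distance $2$ from $X$. For $W\in\oG(X,Y,Z)$, the triangle $WYZ$ gives
\[
\varphi'(Y,Z)=\epsilon_Z\varphi(W,Z)-\epsilon_Y\varphi(W,Y)=\epsilon_Z\varphi(Y,Z)+(\epsilon_Z-\epsilon_Y)\varphi(W,Y).
\]
By Lemma~\ref{basic}(iii), every component of $\oG(X,Y)$ contains such a $W$, so $\varphi(W,Y)$ takes all three values. Therefore $\epsilon_Y=\epsilon_Z$ and $\varphi'(Y,Z)=\epsilon_Y\varphi(Y,Z)$.

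The second subconstituent of $\oG$ at $X$ has valency $k-qs=pq^2$, which exceeds the second largest eigenvalue $p$ of $\oG$. By interlacing it is connected. So all $\epsilon_Y$ have a common value $\epsilon$, and $\varphi'=\epsilon\varphi$. The map $(Y,i)\mapsto(Y,\epsilon i)$ is an isomorphism from $\Gamma$ to $\Gamma'$.
\end{proof}

\section{The case of equality}\label{sec:eq}

Only the extremal graphs with $r\ge4$ are still to be found.

\begin{lem}\label{r4}
If $r\ge4$ and equality holds in \eqref{new}, then $(p,q,r)=(8,4,4)$.
\end{lem}

\begin{proof}
Corollary~\ref{cor:4} gives $q\ge3$. Put $E=(r-3)q+2$, so that $pE=q(q^2-r)$. By Theorem~\ref{thm:new}(i), $\eta=q(q-r)/E$ is an integer. Since $E\equiv2\pmod q$, we have $2\eta=aq$ for an integer $a$, and then $aE=2(q-r)$.

If $a<0$, then $E\le2(r-q)$. This reads $(r-1)q\le2(r-1)$, contrary to $q\ge3$. If $a>0$, then $aE<2q$ forces $a=1$ and $r=4$, whence $(p,q,r)=(80,10,4)$. If $a=0$, then $r=q$ and $p=q^2/(q-2)$, so $q-2$ divides $4$ and $(p,q,r)$ is $(8,4,4)$ or $(9,6,6)$. Of these three triples only $(8,4,4)$ satisfies $r\mid p+q$.
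\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be an $\AT(p,q,r)$. Then
\[
p\cdot\max\{\,r-1,\ (r-3)q+2\,\}\le q^3-rq ,
\]
with equality if and only if $\Gamma$ is one of the following five graphs.
\begin{center}\normalfont
\begin{tabular}{lrrr}
\hline
graph & $p$ & $q$ & $r$\\ \hline
halved $8$-cube & 4 & 2 & 2\\
Conway--Smith & 1 & 2 & 3\\
$3.O_7(3)$ & 9 & 3 & 3\\
$3.Fi_{24}^-$ & 351 & 9 & 3\\
Meixner $4$-cover & 8 & 4 & 4\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
The inequality combines Lemma~\ref{xlk} and Theorem~\ref{thm:new}, and the five graphs attain it. The maximum equals $r-1$ for $r\le3$ and $(r-3)q+2$ for $r\ge3$. So the converse follows from Theorem~\ref{thm:2} if $r=2$, from Theorem~\ref{thm:3} if $r=3$, and from Lemmas~\ref{r4} and~\ref{known} if $r\ge4$.
\end{proof}

This also sharpens the bound $p\le q^3-2q$ of \cite{xlk}.

\begin{cor}
If $\Gamma$ is not one of the first four graphs in Theorem~\ref{main}, then
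\[
p+q\le\frac{q^2(q^2-1)}{(r-1)q+1}.
\]
Every AT4 graph other than the halved $8$-cube satisfies $p\le q^3-q^2-q$.
\end{cor}

\begin{proof}
Outside these four graphs \eqref{old} is strict, that is, $(r-1)(p+q)<q^3-q$. So the integer $q^2(q^2-1)/(p+q)$ exceeds $(r-1)q$, which is the first claim. The second follows from $r\ge2$, together with a direct check of the three extremal graphs with $r=3$.
\end{proof}

The Johnson graph $J(8,4)$ has $p=q^3-q^2-q$ with $q=r=2$. By \cite{xlk}, no $\AT(q^3-q^2-q,q,2)$ has $q\equiv3\pmod4$. Our methods do not decide the other values of $q$.

\begin{pro}
Is $J(8,4)$ the only $\AT(q^3-q^2-q,q,2)$?
\end{pro}

\end{document}
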